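\documentclass[12pt]{amsart}

\usepackage{parskip}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Logharmonic polynomials of maximal valence]{Logharmonic polynomials of maximal valence from Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree $n>1$ and let $q$ be linear. Khavinson, Lundberg and Perry proved that $p(z)\ol{q(z)}$ takes no value more than $3n-1$ times, and Lazebnik and Lundberg proved by means of complex dynamics that this bound is attained. We give a short, elementary proof of the latter result. It rests on the observation that the equation $T_n(z)=n^2\im z$, where $T_n$ is the Chebyshev polynomial, has exactly $3n-2$ solutions.
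\end{abstract}

\maketitle

\section{Introduction}

A \emph{logharmonic polynomial} is a product $p(z)\ol{q(z)}$ in which $p$ and $q$ are holomorphic polynomials, and its \emph{valence} is the largest number of times it takes a single value. In 2000, Hengartner asked how large a finite valence can be when the degrees of $p$ and $q$ are prescribed. This note concerns linear $q$, for which the following answer was proposed; see \cite[Section 1]{KLP} for the history and the original sources.

\begin{conj}[Bshouty, Hengartner, 2000]
The largest valence of $p\ol{q}$ with $\deg p=n>1$ and $\deg q=1$ equals $3n-1$.
\end{conj}

Khavinson, Lundberg and Perry \cite{KLP} showed that the valence never exceeds $3n-1$. Lazebnik and Lundberg \cite[Theorem 1.3]{LL} then settled the conjecture by showing that $3n-1$ occurs for every $n>1$. We reprove their theorem, with a formula for the examples. Let $T_n$ be the Chebyshev polynomial of degree $n$, so that $T_n(\cos\zeta)=\cos n\zeta$ for $\zeta\in\C$, and put
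\begin{equation}\label{P_defn}
P(z):=z-\frac{2i}{n^2}\,T_n(z+1).
\end{equation}

\begin{thm}\label{thm:sharp}
Let $n>1$ and let $\delta>0$ be sufficiently small. Then $p(z):=1+\delta P(z)$ has degree $n$, the polynomial $q(z):=1-\delta z$ is linear, and $p(z)\ol{q(z)}=1$ holds at exactly $3n-1$ points of $\C$.
\end{thm}

The same argument yields the dynamical form of the result, \cite[Theorem 1.4]{LL}. Recall that a fixed point $z_0\in\C$ of $z\mapsto\ol{r(z)}$ is \emph{attracting} if $|r'(z_0)|<1$.

\begin{thm}\label{thm:dyn}
With $n$, $\delta$, $p$ as in Theorem \ref{thm:sharp}, set $c:=1/\delta$ and $r:=c+1/(-\delta p)$. Then exactly $n$ fixed points of $z\mapsto\ol{r(z)}$ are attracting.
\end{thm}

The proof in \cite{LL} starts from the analogous problem for harmonic polynomials. Khavinson and \'Swi\k{a}tek \cite{KS} showed that a polynomial of degree $n>1$ agrees with $\ol{z}$ at no more than $3n-2$ points. Geyer \cite{Geyer} showed that this is sharp, by producing a polynomial with $n-1$ distinct critical points, each mapped to its complex conjugate. His proof relies on Thurston's characterization of rational maps; later proofs use the Krein--Milman theorem \cite{LM} or quasiconformal surgery \cite{LMM}. Lazebnik and Lundberg compose Geyer's polynomial with a M\"obius transformation, exclude neutral fixed points using the theory of postcritical orbits, and count solutions with the harmonic argument principle.

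For the purpose of counting solutions there is no need to prescribe the images of the critical points, and we replace Geyer's theorem by the following example. A zero of a smooth planar map is \emph{nonsingular} if the Jacobian does not vanish there.

\begin{thm}\label{thm:cheb}
For $n>1$, the function $h(z):=T_n(z)-n^2\im z$ has exactly $3n-2$ zeros. All are nonsingular, and the Jacobian of $h$ is negative at exactly $n-1$ of them.
\end{thm}

In particular, the Khavinson--\'Swi\k{a}tek bound is attained by the explicit polynomial \eqref{P_defn}; see \eqref{Ph} below.

We prove Theorem \ref{thm:cheb} in Section \ref{sec:cheb}, and deduce Theorems \ref{thm:sharp} and \ref{thm:dyn} in Sections \ref{sec:sharp} and \ref{sec:dyn}. The tools are the intermediate value theorem, Descartes' rule of signs and the inverse function theorem. We use no iteration theory, no argument principle, and neither of the upper bounds quoted above.

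\begin{rem}
The idea of passing from the harmonic to the logharmonic problem by a M\"obius perturbation, which moves a solution from $\infty$ into the plane, is due to Lazebnik and Lundberg \cite[Section 2]{LL}; Section \ref{sec:sharp} is a version of it without dynamics. Counting zeros by intersecting the zero sets of the real and imaginary parts is a familiar method, found in Wilmshurst's examples \cite{W} and in \cite{KLS}, \cite[Section 4]{LRZ}. What we have not found in the literature is the example of Theorem \ref{thm:cheb}. Geyer's theorem on critical points and its logharmonic counterpart \cite[Theorem 1.7]{LL} give additional information that the valence problem does not require, and we do not reprove them.
\end{rem}

\section{Proof of Theorem \ref{thm:cheb}}\label{sec:cheb}

At a zero of $h$ the value of $T_n$ is real. The set where $T_n$ is real consists of the real axis and $n-1$ curves crossing it. We will find $n$ zeros on the axis, and two on each curve by the following lemma.

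\begin{lem}\label{lem:two}
Let $n>1$ and $a\ge 2n$. Then $g(s):=\cosh ns-a\sinh s$ has exactly two real zeros $s_1<s_2$. Both are positive, and $g'(s_1)<0<g'(s_2)$.
\end{lem}

\begin{proof}
We have $g(0)=1$, $g(1/n)<\cosh 1-2<0$, and $g(s)\to+\infty$ as $s\to+\infty$. So $g$ has a zero in $(0,1/n)$ and another in $(1/n,\infty)$. With $x=e^s$,
\[
2x^n g(s)=x^{2n}-ax^{n+1}+ax^{n-1}+1 .
\]
The coefficients change sign twice, so by Descartes' rule $g$ has at most two real zeros, counted with multiplicity. Hence the two zeros found are the only ones and are simple, and the signs of $g'$ follow.
\end{proof}

The real zeros of $h$ are the zeros of $T_n$, which lie in $(-1,1)$. Thus all zeros of $h$ lie in $\C\setminus\{x\in\R:|x|\ge1\}$, which is the one-to-one conformal image of the strip $0<\theta<\pi$, $t\in\R$ under
\[
z=\cos(\theta+it)=\cos\theta\cosh t-i\sin\theta\sinh t .
\]
In these coordinates $T_n(z)=\cos(n\theta+int)$, so $h=u+iv$ with
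\[
u=\cos n\theta\cosh nt+n^2\sin\theta\sinh t,\qquad v=-\sin n\theta\sinh nt ,
\]
and the Jacobian of $h$ is a positive multiple of $J:=u_\theta v_t-u_tv_\theta$. The equation $v=0$ leaves two cases.

\emph{Case 1: $t=0$.} Here $u=\cos n\theta$, which has $n$ zeros in $(0,\pi)$. At each of them $v_\theta=0$ and $u_\theta=v_t=-n\sin n\theta$, so $J=n^2>0$.

\emph{Case 2: $t\ne0$ and $\theta=k\pi/n$ with $1\le k\le n-1$.} Write $t=(-1)^{k+1}s$, and let $g$ be as in Lemma \ref{lem:two} with
\[
a:=n^2\sin(k\pi/n)\ge n^2\sin(\pi/n)\ge 2n .
\]
Then $u=(-1)^kg(s)$, so each $k$ contributes exactly two zeros. Moreover $v_t=0$, $u_t=-g'(s)$ and $v_\theta=n\sinh ns$, whence
\[
J=n\,g'(s)\sinh ns .
\]
This is negative at $s_1$ and positive at $s_2$.

Altogether there are $n+2(n-1)=3n-2$ zeros, all nonsingular, and $J<0$ at exactly $n-1$ of them. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

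Since $n>1$, the polynomial $P$ has degree $n$, and hence so does $p$. By \eqref{P_defn},
\begin{equation}\label{Ph}
P(z)-\ol{z}=-\frac{2i}{n^2}\,h(z+1),
\end{equation}
and the Jacobian of the left side is $|P'(z)|^2-1$. So Theorem \ref{thm:cheb} says that $P(z)=\ol{z}$ has exactly $3n-2$ solutions, that $|P'|\ne1$ at all of them, and that $|P'|<1$ at exactly $n-1$. Also $P(0)\neq0$, because $T_n(1)=1$; this is the reason for the shift in \eqref{P_defn}.

\begin{notation}
We let
\[
F(z):=\frac{1}{\ol{z}}-\frac{1}{P(z)} .
\]
The two terms have no common pole, so $F$ is a continuous map of the Riemann sphere $\Chat$ to itself, with $F(\infty)=0$.
\end{notation}

\begin{prop}\label{prop:count}
For all sufficiently small $\delta>0$, the equation $F(z)=\delta$ has exactly $3n-1$ solutions in $\C$, and the Jacobian of $F$ is negative at exactly $n$ of them.
\end{prop}

\begin{proof}
The zeros of $F$ in $\Chat$ are $\infty$ and the $3n-2$ solutions of $P(z)=\ol{z}$, none of which is $0$. The Jacobian of $F$ is
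\begin{equation}\label{JF}
J_F(z)=\frac{|P'(z)|^2}{|P(z)|^4}-\frac{1}{|z|^4},
\end{equation}
which at a finite zero equals $(|P'(z)|^2-1)/|z|^4$. In the coordinate $\zeta=1/z$ at $\infty$, the map $F$ is $\ol{\zeta}$ plus a holomorphic function vanishing to order $n\ge2$, so its Jacobian at $\zeta=0$ is $-1$. Thus $F$ has $3n-1$ zeros in $\Chat$, all nonsingular, and exactly $n$ have negative Jacobian.

By the inverse function theorem, these zeros have disjoint connected open neighborhoods $U_1,\dots,U_{3n-1}$, each mapped by $F$ diffeomorphically onto a neighborhood of $0$. The Jacobian has constant sign on each $U_j$. On the compact set $\Chat\setminus\bigcup_j U_j$, the modulus of $F$ has a positive lower bound. Hence every small $\delta>0$ has one preimage in each $U_j$ and no others. None of these is $\infty$, since $F(\infty)=0$.
\end{proof}

It remains to observe that
\[
p(z)\ol{q(z)}-1=\bigl(1+\delta P(z)\bigr)(1-\delta\ol{z})-1=\delta\bigl(P(z)-\ol{z}-\delta\,\ol{z}P(z)\bigr).
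\]
If $\ol{z}P(z)\ne0$, the right side equals $\delta\,\ol{z}P(z)\,(F(z)-\delta)$. If $\ol{z}P(z)=0$, then just one of $\ol{z}$, $P(z)$ vanishes, so the right side is nonzero and $F(z)=\infty$. Therefore $p(z)\ol{q(z)}=1$ if and only if $F(z)=\delta$, and Theorem \ref{thm:sharp} follows from Proposition \ref{prop:count}. \qed

\section{Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}

The point $\infty$ is not fixed by $\ol{r}$, since $r(\infty)=1/\delta$. For finite $z$, the equation $r(z)=\ol{z}$ rearranges to $p(z)\ol{q(z)}=1$. So the fixed points of $\ol{r}$ are the solutions of $F(z)=\delta$. We have $r=P/(1+\delta P)$, that is, $1/r=\delta+1/P$, and differentiating gives $r'/r^2=P'/P^2$. At a fixed point $|r(z)|=|z|$, so \eqref{JF} becomes
\[
J_F(z)=\frac{|r'(z)|^2-1}{|z|^4}.
\]
A fixed point is therefore attracting precisely when $J_F<0$ there, and by Proposition \ref{prop:count} this happens exactly $n$ times. \qed

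\end{document}
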